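\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Exact Hidden Conformal Symmetry\\[2mm] for Black Rings of Finite Radius}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The hidden conformal symmetry of non-extremal black rings has been obtained by fixing the polar angle in the Klein-Gordon (KG) equation and discarding everything except the horizon poles. We show that this truncation is unnecessary for modes whose azimuthal numbers obey $n=\pm m$. In new coordinates, which cover the exterior and the region between the horizons, their KG operator is an $SL(2,R)$ Casimir plus the Laplacian of a round sphere, up to a term that vanishes with the frequency. This holds at any ring radius for the dipole ring, the doubly-spinning ring and the ring of minimal supergravity with four independent conserved charges. We prove that no change of variables achieves the same when $m^2\neq n^2$. The construction gives conformal coordinates at finite radius, the conformal weights, and low-frequency greybody factors as sums of thermal 2D CFT two-point functions.
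\end{abstract}

\tableofcontents

\section{Introduction}

The proposal that a Kerr black hole is described by a two-dimensional conformal field theory (2D CFT) \cite{Guica} is supported away from extremality by the hidden conformal symmetry of the Klein-Gordon (KG) equation \cite{CMS}. In the near region this equation becomes
\be\label{CMSeq}
\left(\mathcal H^2+\nabla^2_{S^2}\right)\chi=0,
\ee
where $\mathcal H^2$ is the Casimir of a locally defined $SL(2,R)\times SL(2,R)$. The statement has physical content because the omitted terms vanish with the frequency $\omega$. The sphere fixes the conformal weights, and the low-frequency absorption probability is a CFT two-point function. Extensions to spherical black holes in five dimensions, from \cite{Krishnan} to the recent \cite{CLS}, start from a wave equation that separates at every frequency.

No such separation is available for black rings. Chanson, Martin, Rodriguez and Temoche \cite{CMRT} argued that rings have a hidden conformal symmetry nonetheless. Building on the monodromy method \cite{CLMR}, they restricted the KG equation to a constant polar angle and retained the radial derivatives and the two horizon poles. This gave temperatures that reproduce the entropies of the dipole ring \cite{Emparan} and the doubly-spinning ring \cite{PS,CHT}. Their truncation is not a low-frequency limit, and they concluded that such a limit does not work for rings. It also removes the angular equation, so it determines neither weights nor absorption. Finally, their conformal coordinates required either the black string limit or an expansion about one horizon.

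The other results closest to ours also involve a limit of the geometry. Chen and Zhang \cite{ChenZhang} obtained temperatures and central charges from the thermodynamics of the two horizons, and matched scattering amplitudes to a CFT in the near-horizon region of near-extremal rings. Absorption by rings of infinite radius was computed in \cite{CDY}. Conformal coordinates for a general axisymmetric Killing horizon were constructed in \cite{Hair}, as an expansion about the bifurcation surface.

In this article we work with the full ring geometry and with modes $e^{-i\omega t+im\phi+in\psi}$. We find three results.
\begin{enumerate}
\item There are explicit coordinates $(X,\vartheta)$ in which the KG operator is the Casimir plus an angular operator plus a remainder with no pole on either horizon. For $n=\pm m$ the remainder is proportional to $\omega$. On a balanced ring these modes therefore obey \eqref{CMSeq} exactly at $\omega=0$, and to leading order in the usual near region (Theorem \ref{main}).
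\item The condition $n=\pm m$ is sharp. For a balanced rotating ring and $m^2\ne n^2$, the stationary equation cannot be written as a Casimir plus an angular operator in any coordinates, even locally (Theorem \ref{nogo}).
\item The low-frequency greybody factor of the lowest multipole with $n=\pm m$ is an explicit sum of CFT two-point functions with weights $h_L=h_R=\ell+1$, for rings of any thickness (equation \eqref{grey}).
\end{enumerate}

Two known ingredients enter. The first is that zero-energy null geodesics separate in ring coordinates \cite{EEV,Durkee,GKK}; see also \cite{Chervonyi}. The second comes from the theory of Heun's equation. Erd\'elyi \cite{Erdelyi} found that the difference of two \emph{identical} Heun operators separates a second time, into hypergeometric operators (see also \cite{KM,EF}). Our observation is that the radial and angular Heun operators of a black ring are identical when $n=\pm m$. The resulting radial variable $X$ depends on both ring coordinates. This is how it avoids the obstruction met in \cite{CMRT,KMP}, where it was sought as a function of one.

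The plan is the following. Section \ref{sec:Methods} defines the class of metrics and proves the main identity. Section \ref{sec:ER} illustrates it on the Emparan-Reall ring, and Sections \ref{sec:Dipole} and \ref{sec:Double} treat the dipole, doubly-spinning and charged rings. Section \ref{sec:Nogo} proves the converse, and Section \ref{sec:Grey} computes greybody factors. We conclude in Section \ref{sec:Discussion}. Appendix \ref{app} verifies our hypothesis on the metric for rings with two spins.

\section{Methods}\label{sec:Methods}

\subsection{Ring metrics and their monodromies}

Let $x^A=(t,\phi,\psi)$, with both angles of period $2\pi$. We consider metrics
\be\label{metric}
ds^2=g_{AB}\,dx^Adx^B+\Sigma\left(\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}\right),\qquad
\rho^2\equiv-\det g_{AB}=-\frac{k^2G(x)G(y)}{(x-y)^4},
\ee
where $g_{AB}$ and $\Sigma$ are rational in $(x,y)$, $k>0$ is constant, and
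\be
G(\xi)=(1-\xi^2)(1+\mu\xi)(1+\nu\xi),\qquad 0\le\nu<\mu<1 .
\ee
The roots of $G$ are $(e_1,e_2,e_3,e_4)=(-1,1,-1/\mu,-1/\nu)$. The exterior is $-1\le x\le1$, $e_3<y\le-1$, with the standard boundaries of a black ring:
\begin{itemize}
\item $x=-1$ and $y=-1$ are regular axes of $\partial_\phi$ and $\partial_\psi$.
\item $x=1$ is an axis of $\partial_\phi$ with cone angle $2\pi\beta$. The ring is balanced if $\beta=1$.
\item $y=e_3$ is a Killing horizon with surface gravity $\kappa_+>0$ and angular velocities $\Omega_+^\phi,\Omega_+^\psi$.
\item As $x,y\to-1$ the metric tends to $-dt^2+dr_1^2+r_1^2d\phi^2+dr_2^2+r_2^2d\psi^2$, where
\be\label{asym}
r_1^2=kG'(-1)\frac{1+x}{(x-y)^2},\qquad r_2^2=-kG'(-1)\frac{1+y}{(x-y)^2}.
\ee
\end{itemize}
The inner horizon lies at $y=e_4$, with data $\kappa_->0$ and $\Omega_-^\phi,\Omega_-^\psi$.

Put $p_A=(-\omega,m,n)$ and $W=\Sigma\,g^{AB}p_Ap_B$. We call \eqref{metric} a \emph{ring metric} if, in addition,
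\be\label{exchange}
W\big|_{\omega=0}=\frac{Q(x;m,n)}{G(x)}-\frac{Q(y;n,m)}{G(y)},
\ee
where $Q(\xi;m,n)$ is a quadratic form in $(m,n)$ and a polynomial of degree at most four in $\xi$. Note that $m$ and $n$ are exchanged in the second term. We will verify \eqref{exchange} for each family of solutions. No other use is made of the field equations.

Applying $\xi\mapsto(\xi+c)/(1+c\xi)$ to both $x$ and $y$ preserves \eqref{metric} and \eqref{exchange}, and moves $e_4$. It multiplies the ratios $u_i/(x-y)$ defined below by a common constant. We may therefore assume $\nu>0$ in proofs. The resulting formulas also hold at $\nu=0$, where $e_4=-\infty$.

Write the scalar field as $\Psi=e^{ip_Ax^A}\Phi(x,y)$ and set $\Phi=(x-y)f$, as in \cite{CMRT}. We have $\sqrt{-g}=k\Sigma/(x-y)^2$, and every quartic satisfies
\[
\frac{G'(x)+G'(y)}{x-y}-2\,\frac{G(x)-G(y)}{(x-y)^2}=\frac{G''(x)-G''(y)}{6}.
\]
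It follows that
\be\label{KG}
\Sigma\,\nabla^2\Psi=e^{ip_Ax^A}(x-y)\left(L_x-L_y-W\right)f,\qquad
L_\xi=\partial_\xi\,G(\xi)\,\partial_\xi+\tfrac16G''(\xi).
\ee

The poles of $W$ are fixed by the local geometry. Near $x=\pm1$ the squared proper distance is $\varrho^2\simeq4\Sigma(x-e_i)/G'(e_i)$, and near $y=e_i$ it is $\varrho^2\simeq-4\Sigma(y-e_i)/G'(e_i)$. The singular part of $g^{AB}p_Ap_B$ is $m^2/\varrho^2$, $m^2/(\beta\varrho)^2$ and $n^2/\varrho^2$ on the three axes. On the horizons it is $-4\alpha_\pm^2/\varrho^2$, where
\be\label{alpha}
\alpha_\pm=\frac{\omega-m\Omega^\phi_\pm-n\Omega^\psi_\pm}{2\kappa_\pm}
\ee
are the monodromies. Define the exponents
\be
(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=\Big(\frac{|m|}{2},\ \frac{|m|}{2\beta},\ i\alpha_+,\ i\alpha_-\Big).
\ee
Then, up to terms that are finite in each limit,
\be\label{poles}
W\simeq\frac{\epsilon_i^2G'(e_i)}{x-e_i}\ \ (i=1,2),\qquad
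W\simeq-\frac{n^2G'(-1)}{4(y+1)},\qquad
W\simeq-\frac{\epsilon_i^2G'(e_i)}{y-e_i}\ \ (i=3,4).
\ee
If $y=e_4$ is not a regular horizon, we define $\alpha_-^2$ by the last relation at $\omega=0$. It is a constant by \eqref{exchange}. Only the statements about the inner horizon and the temperatures are then lost.

\subsection{New radial and angular coordinates}

Consider the four functions $u_i=(x-e_i)(y-e_i)/G'(e_i)$, that is,
\be\label{u}
\begin{aligned}
u_1&=\frac{(1+x)(1+y)}{2(1-\mu)(1-\nu)},& u_2&=-\frac{(1-x)(1-y)}{2(1+\mu)(1+\nu)},\\
u_3&=-\frac{(1+\mu x)(1+\mu y)}{(1-\mu^2)(\mu-\nu)},\qquad& u_4&=\frac{(1+\nu x)(1+\nu y)}{(1-\nu^2)(\mu-\nu)}.
\end{aligned}
\ee
They are the residues of $q(\xi)/G(\xi)$ with $q(\xi)=(x-\xi)(y-\xi)$, so they sum to zero. We define
\be\label{coords}
P=u_3+u_4=-u_1-u_2,\qquad X=\frac{u_4-u_3}{2P},\qquad \cos\vartheta=\frac{u_1-u_2}{P},\qquad \Lambda=\frac{P}{x-y}.
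\ee
A useful equivalent of $X$ is
\be\label{z}
z=\frac{X-\frac12}{X+\frac12}=\frac{1-\nu^2}{1-\mu^2}\,\frac{(1+\mu x)(1+\mu y)}{(1+\nu x)(1+\nu y)} .
\ee

These coordinates are global. Any four numbers with zero sum are the residues of $q/G$ for a unique polynomial $q$ of degree at most two. The inequalities $u_1,u_2<0<u_4$ say that $q(1)>0$, $q(-1)<0$ and $q(e_4)>0$. They hold exactly when $q$ is a positive multiple of $(x-\xi)(y-\xi)$ with $e_4<y<-1<x<1$. The roots are simple, so \eqref{coords} is an analytic diffeomorphism
\be
\{-1<x<1,\ e_4<y<-1\}\ \longrightarrow\ \{X>-\tfrac12,\ 0<\vartheta<\pi\}.
\ee
The outer and inner horizons are at $X=\frac12$ and $X=-\frac12$. The disc $x=1$ is $\vartheta=\pi$, and the other two axes together form $\vartheta=0$. The centre of the ring, $(x,y)=(1,-1)$, is sent to $X=\infty$. Spatial infinity becomes the single point
\be\label{Xstar}
\vartheta=0,\qquad X=X_*\equiv\frac{1-\mu\nu}{2(\mu-\nu)} .
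\ee
In the black string limit $\mu=r_+/R$, $\nu=r_-/R$, $y=-R/r$, $R\to\infty$, one finds $\Lambda\to1$, $\cos\vartheta\to-x$ and $z\to(r-r_+)/(r-r_-)$. Thus $X$ reduces to the radial variable of \cite{CMRT}.

\subsection{The KG operator as a Casimir}

Introduce the operators
\begin{align}
\mathcal H^2&=\partial_X\big(X^2-\tfrac14\big)\partial_X+\frac{\alpha_+^2}{X-\frac12}-\frac{\alpha_-^2}{X+\frac12},\label{Cas}\\
\mathcal D&=\frac1{\sin\vartheta}\partial_\vartheta\sin\vartheta\,\partial_\vartheta-\frac{\epsilon_1^2}{\sin^2(\vartheta/2)}-\frac{\epsilon_2^2}{\cos^2(\vartheta/2)}.
\end{align}
For a balanced ring the last two terms combine into $-m^2/\sin^2\vartheta$, and $\mathcal D=\nabla^2_{S^2}$.

\begin{theorem}\label{main}
For every ring metric and all $(\omega,m,n)$,
\be\label{identity}
\Lambda^2\Sigma\;\nabla^2\Big(e^{ip_Ax^A}\Lambda^{-1}\chi(X,\vartheta)\Big)=e^{ip_Ax^A}\left(\mathcal H^2+\mathcal D-\mathcal U\right)\chi ,
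\ee
where the function $\mathcal U$ has no pole on either horizon. If $n=\pm m$, it has no pole on the axes either, and
\be\label{remainder}
\mathcal U=\omega\,(m\,U_1+\omega\,U_2)
\ee
with $U_{1,2}$ independent of $\omega$ and $m$. In particular, the stationary KG equation with $n=\pm m$ is exactly $(\mathcal H^2+\mathcal D)\chi=0$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We first prove Erd\'elyi's identity in a symmetric form. If $f(u_1,\dots,u_4)$ is homogeneous of degree $-1$, then after substituting \eqref{u},
\be\label{kernel}
(L_x-L_y)f=-(x-y)\sum_{i=1}^4\frac{\partial}{\partial u_i}\,u_i\,\frac{\partial f}{\partial u_i}.
\ee
Let $D_i=u_i\,\partial/\partial u_i$ and $G_{ij}(\xi)=G(\xi)/[(\xi-e_i)(\xi-e_j)]$. Since $\partial_x=\sum_iD_i/(x-e_i)$,
\[
\partial_xG(x)\partial_x=\sum_{i,j}G_{ij}(x)D_iD_j+\sum_{i\ne j}G_{ij}(x)D_i ,
\]
and likewise for $y$. Let $g_0$ be the leading coefficient of $G$ and $e=\sum_ie_i$. Polynomial division gives
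\[
G_{ij}(\xi)=g_0\big[\xi^2+(e_i+e_j-e)\xi\big]+\text{const}+\delta_{ij}\frac{G'(e_i)}{\xi-e_i}.
\]
Hence
\[
G_{ij}(x)-G_{ij}(y)=(x-y)\Big(b_i+b_j-\frac{\delta_{ij}}{u_i}\Big),\qquad b_i=g_0\Big[e_i+\frac{x+y-e}{2}\Big].
\]
The $\delta_{ij}$ term gives the right side of \eqref{kernel}. For the rest, put $b=\sum_ib_i$ and use $\sum_iD_if=-f$:
\[
\sum_{i,j}(b_i+b_j)D_iD_jf=-2\sum_ib_iD_if,\qquad
\sum_{i\ne j}(b_i+b_j)D_if=2\sum_ib_iD_if-bf .
\]
These terms contribute $-(x-y)bf$ in total. This cancels against $\frac16[G''(x)-G''(y)]f=(x-y)bf$, which proves \eqref{kernel}.

\emph{Step 2.} Define
\be\label{W0}
W_0=\sum_{i=1}^4\epsilon_i^2G'(e_i)\Big(\frac1{x-e_i}-\frac1{y-e_i}\Big)=-(x-y)\sum_{i=1}^4\frac{\epsilon_i^2}{u_i}.
\ee
Treat the $u_i$ as independent variables and write
\[
(u_1,u_2)=-P\big(\sin^2\tfrac\vartheta2,\ \cos^2\tfrac\vartheta2\big),\qquad (u_3,u_4)=P'\big(\tfrac12-X,\ \tfrac12+X\big).
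\]
The physical locus is $P'=P$. For a pair of variables $(v_1,v_2)=S(\sigma,1-\sigma)$ one has
\[
\partial_{v_1}v_1\partial_{v_1}+\partial_{v_2}v_2\partial_{v_2}=\frac1S\big[\partial_SS^2\partial_S+\partial_\sigma\sigma(1-\sigma)\partial_\sigma\big].
\]
We apply this to both pairs, with $f=\chi(X,\vartheta)/P$. The operator $\partial_SS^2\partial_S$ annihilates $S^{-1}$ and $S^0$, so only the $\sigma$ derivatives survive. In $\sum_i(\partial_{u_i}u_i\partial_{u_i}-\epsilon_i^2/u_i)f$ the first pair gives $-\mathcal D\chi/P^2$ and the second gives $-\mathcal H^2\chi/(PP')$. By \eqref{kernel} and \eqref{W0},
\be
(L_x-L_y-W_0)\frac{\chi}{P}=\frac{x-y}{P^2}\big(\mathcal H^2+\mathcal D\big)\chi .
\ee
Inserting this in \eqref{KG} gives \eqref{identity}, with
\be
\mathcal U=\Lambda\,(W-W_0).
\ee

\emph{Step 3.} By \eqref{poles}, $W$ and $W_0$ have the same poles at $x=\pm1$ and on the horizons. If $n^2=m^2$ they also have the same pole at $y=-1$.

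Now let $n=\pm m$ and $\omega=0$. Since $Q$ is a quadratic form, $Q(\xi;n,m)=Q(\xi;m,n)$. Since $\deg Q\le4$, we have $Q/G=\text{const}+\sum_ic_i/(\xi-e_i)$. Thus \eqref{exchange} becomes
\[
W=\sum_ic_i\Big(\frac1{x-e_i}-\frac1{y-e_i}\Big).
\]
The poles in $x$ fix $c_1,c_2$ and the poles in $y$ fix $c_3,c_4$, giving $c_i=\epsilon_i^2G'(e_i)$. So $W=W_0$. For $n=\pm m$ the function $\mathcal U$ is therefore a quadratic form in $(\omega,m)$ that vanishes at $\omega=0$, which is \eqref{remainder}.
\end{proof}

For $n=\pm m$, dropping $\mathcal U$ is thus an ordinary near-region approximation. The omitted term vanishes with $\omega$ at each point and does not alter the exponents at any axis or horizon. At large $r=(r_1^2+r_2^2)^{1/2}$ it corresponds to the $\omega^2$ term of the flat wave operator. The near region is $\omega r\ll1$, with $\omega$ small compared with the inverse length scales of the ring.

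\subsection{Conformal coordinates, temperatures and weights}

For $n=\pm m$ the modes depend on the angles through $e^{im\varphi}$, with $\varphi=\phi\pm\psi$. Let $\Omega_+$ and $\Omega_-$ be the angular velocities of the two horizons along $\varphi$. We assume that they differ, and orient $\varphi$ so that $\Omega_->\Omega_+$. Define
\be\label{conf}
\begin{gathered}
\tau_+=\kappa_+\frac{\Omega_-t-\varphi}{\Omega_--\Omega_+},\qquad
\tau_-=\kappa_-\frac{\varphi-\Omega_+t}{\Omega_--\Omega_+},\\
w^\pm=\sqrt z\;e^{\tau_-\pm\tau_+},\qquad \mathsf y=\sqrt{1-z}\;e^{\tau_-},
\end{gathered}
\ee
with $z$ given by \eqref{z}. Following \cite{CMS}, the vector fields
\[
H_1=i\partial_+,\qquad H_0=i\big(w^+\partial_++\tfrac12\mathsf y\partial_{\mathsf y}\big),\qquad
H_{-1}=i\big((w^+)^2\partial_++w^+\mathsf y\partial_{\mathsf y}-\mathsf y^2\partial_-\big)
\]
and their images under $w^+\leftrightarrow w^-$ generate $SL(2,R)\times SL(2,R)$. Their Casimir is
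\[
\tfrac14\big(\mathsf y^2\partial_{\mathsf y}^2-\mathsf y\partial_{\mathsf y}\big)+\mathsf y^2\partial_+\partial_-
=\partial_X\big(X^2-\tfrac14\big)\partial_X-\frac{\partial_{\tau_+}^2}{4(X-\frac12)}+\frac{\partial_{\tau_-}^2}{4(X+\frac12)} .
\]
Since $\partial_{\tau_\pm}=(\partial_t+\Omega_\pm\partial_\varphi)/\kappa_\pm$ acts on a mode as $-2i\alpha_\pm$, this is \eqref{Cas}. On the field $\Psi$ the generators act as $\Lambda^{-1}H\Lambda$.

The same formulas with $\varphi=\phi$ or $\varphi=\psi$ apply to the sectors $n=0$ or $m=0$ relevant to \cite{CMRT}. There they give conformal coordinates at finite radius that reproduce both horizon poles at every polar angle, although $\mathcal U$ no longer vanishes at $\omega=0$.

Under $\varphi\to\varphi+2\pi$ we have $w^+\to e^{4\pi^2T_R}w^+$ and $w^-\to e^{4\pi^2T_L}w^-$, where
\be\label{temps}
T_{L}=\frac{\kappa_-+\kappa_+}{2\pi(\Omega_--\Omega_+)},\qquad T_{R}=\frac{\kappa_--\kappa_+}{2\pi(\Omega_--\Omega_+)}.
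\ee
Near a horizon $y=e_i$, the area density of the $(\phi,\psi)$ torus is $|\rho/\kappa\varrho|$. The horizon areas $A_\pm$ therefore obey
\be\label{area}
\kappa_\pm A_\pm=2\pi^2k\,|G'(e_i)|\int_{-1}^1\frac{dx}{(x-e_i)^2}=4\pi^2k(\mu-\nu).
\ee
As in \cite{ChenZhang}, the equality $\kappa_+A_+=\kappa_-A_-$ puts both entropies in Cardy form,
\be\label{cardy}
\frac{A_\pm}{4G_5}=\frac{\pi^2c}{3}(T_L\pm T_R),\qquad c=\frac{3\pi k(\mu-\nu)(\Omega_--\Omega_+)}{G_5\,\kappa_+\kappa_-}.
\ee

The angular operator now supplies the weights. Its regular eigenfunctions are Jacobi polynomials of degree $N$ in $\cos\vartheta$, multiplied by $\sin^{2\epsilon_1}(\vartheta/2)\cos^{2\epsilon_2}(\vartheta/2)$. The eigenvalues are $-h(h-1)$ with
\be
h=h_L=h_R=N+1+\frac{|m|}{2}\Big(1+\frac1\beta\Big),\qquad N=0,1,2,\dots
\ee
For a balanced ring $h=\ell+1$ with integer $\ell\ge|m|$, whatever its radius, spins and charges. We write $\Theta_\ell(\vartheta)\propto P_\ell^{|m|}(\cos\vartheta)$ for the eigenfunctions, normalized by $\int_0^\pi\Theta_\ell^2\sin\vartheta\,d\vartheta=1$.

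Set $\omega_{R}=\alpha_++\alpha_-$ and $\omega_L=\alpha_+-\alpha_-$. The solution of $\mathcal H^2R=h(h-1)R$ that behaves as $X^{-h}$ at large $X$ is real, and equals
\be\label{R}
R_\ell(X)=z^{i\alpha_+}(1-z)^h\,{}_2F_1\big(h+i\omega_L,\,h+i\omega_R;\,2h;\,1-z\big).
\ee
At $\omega=0$ we obtain an infinite family of exact solutions on the balanced ring,
\be\label{modes}
\Phi_\ell=\Lambda^{-1}R_\ell(X)\,\Theta_\ell(\vartheta).
\ee
They decay at spatial infinity and are regular on the axes. They are also regular at the centre, because $1-z=P/u_4$ and $P^\ell\Theta_\ell$ is $(u_1u_2)^{|m|/2}$ times a polynomial in $u_1,u_2$. So the normalizable falloff $X^{-h}$ of the conformal description is regularity at the centre of the ring.

\section{Warm-up: Emparan-Reall Black Ring}\label{sec:ER}

The balanced neutral ring \cite{ER} is the case $\eta=0$ of the metric \eqref{dipole} below. It has $\nu=0$ and
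\be
Q(\xi;m,n)=m^2\,(1+\mu^2+2\mu\xi).
\ee
By \eqref{KG} and \eqref{exchange}, the stationary equation separates in $(x,y)$ into two Heun equations, one containing $m^2$ and the other $n^2$. For $n=\pm m$ they coincide, and
\be
z=\frac{(1+\mu x)(1+\mu y)}{1-\mu^2},\qquad \alpha_+=-\frac{n\mu}{\sqrt{1-\mu^2}},\qquad\alpha_-=0 .
\ee
As for Schwarzschild, there is no regular inner horizon and $\alpha_-$ vanishes. With $j=|m|$, the lowest mode \eqref{modes} is
\be
\Phi_j\propto(x-y)\big[(1-x^2)(y^2-1)\big]^{j/2}z^{i\alpha_+}\,{}_2F_1\big(j+1+i\alpha_+,\,j+1+i\alpha_+;\,2j+2;\,1-z\big).
\ee

The case $j=0$ can be checked without Theorem \ref{main}. On functions of $z$ alone, direct differentiation gives
\[
L_x-L_y=\mu(x-y)\big[z^{-1}(z\partial_z)^2-(z\partial_z+1)^2\big].
\]
This annihilates $f=-\ln z/(1-z)={}_2F_1(1,1;2;1-z)$, as required.

\section{Dipole Black Ring}\label{sec:Dipole}

\subsection{Monodromy analysis}

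The dipole ring \cite{Emparan} has $\nu=0$. The parameters called $(\nu,\mu)$ in \cite{Emparan,CMRT} are called $(\mu,\eta)$ here. With $F(\xi)=1+\lambda\xi$ and $H(\xi)=1-\eta\xi$, the metric is
\begin{multline}\label{dipole}
ds^2=-\frac{F(y)H(x)}{F(x)H(y)}\Big(dt-CR\,\frac{1+y}{F(y)}\,\Delta\,d\psi\Big)^2\\
+\frac{R^2F(x)H(x)H(y)^2}{(x-y)^2}\left[\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}+\frac{\Delta^2G(x)\,d\phi^2}{F(x)H(x)^3}-\frac{\Delta^2G(y)\,d\psi^2}{F(y)H(y)^3}\right],
\end{multline}
where $0<\mu<\lambda<1$, $0\le\eta<1$ and
\[
C=\sqrt{\lambda(\lambda-\mu)\frac{1+\lambda}{1-\lambda}},\qquad \Delta=\frac{(1+\eta)^{3/2}\sqrt{1-\lambda}}{1-\mu}.
\]
It has the form \eqref{metric} with $k=R^2\Delta^2$. Inverting it gives
\be
W=\frac{m^2F(x)H(x)^3}{\Delta^2G(x)}-\frac{F(y)H(y)^3}{G(y)}\Big(\frac n\Delta-\omega CR\frac{1+y}{F(y)}\Big)^2-\frac{\omega^2R^2F(x)^2H(y)^3}{F(y)(x-y)^2}.
\ee
At $\omega=0$ this is \eqref{exchange} with the quartic $Q=m^2FH^3/\Delta^2$. Theorem \ref{main} therefore applies, with or without balance. The poles at $y=-1/\mu$ and $y=-\infty$ give
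\be
\alpha_+=\frac{\sqrt{\lambda-\mu}\,(\mu+\eta)^{3/2}}{\mu(1-\mu^2)}\Big(\frac{CR(1-\mu)}{\lambda-\mu}\,\omega-\frac n\Delta\Big),\qquad
\alpha_-=\frac{\sqrt\lambda\,\eta^{3/2}}{\mu}\Big(\frac{CR}{\lambda}\,\omega-\frac n\Delta\Big).
\ee
For three unequal dipole charges, $H^3$ is replaced by a product of three linear factors \cite{Emparan}. Then $Q$ is still a quartic and the theorem still applies.

\subsection{Conformal coordinates}

The conformal coordinates are \eqref{conf} with $z=(1+\mu x)(1+\mu y)/(1-\mu^2)$. Since $\Omega^\phi_\pm=0$, the two sectors $n=\pm m$ have the same temperatures,
\be
T_{L,R}=\frac{(1+\eta)^{3/2}}{4\pi\sqrt{1-\lambda}}\left[\frac{\sqrt\lambda}{\eta^{3/2}}\pm\frac{(1+\mu)\sqrt{\lambda-\mu}}{(\mu+\eta)^{3/2}}\right].
\ee
Equation \eqref{cardy} gives
\be
c=\frac{12\pi R^3\,[\eta(1+\eta)(\mu+\eta)]^{3/2}(1-\lambda)\sqrt{1+\lambda}}{G_5(1+\mu)(1-\mu)^2}.
\ee
These agree with the thermodynamic values of \cite{ChenZhang}. For the balanced ring $c=6q^3$, where $q$ is the quantized dipole charge. The central charge proposed in \cite{CMRT} is thus recovered from a sector with an actual near-region limit.

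\section{Doubly-spinning and Charged Black Rings}\label{sec:Double}

\subsection{Monodromy analysis}

In Appendix \ref{app} we show that the doubly-spinning ring \cite{PS}, including its unbalanced version \cite{CHT}, is a ring metric with $k=2\varkappa^2/(1-\mu\nu)$. Here $\varkappa$ sets the scale. We give explicit formulas for the balanced case, where \cite{CHT}
\be
\begin{gathered}
\kappa_+=\frac{(1-\mu\nu)(1-\mu)(\mu-\nu)}{4\varkappa\,\mu(1+\nu)(\mu+\nu)},\qquad
\Omega^\psi_+=\frac1{2\varkappa}\sqrt{\frac{(1-\mu)(1-\nu)}{(1+\mu)(1+\nu)}},\\
\Omega^\phi_+=\frac{\nu(1+\mu^2)}{(\mu+\nu)\sqrt{\mu\nu}}\;\Omega^\psi_+ .
\end{gathered}
\ee
The balanced metric is symmetric in $\mu$ and $\nu$. Exchanging them gives $-\kappa_-$, $\Omega^\psi_-$ and $\Omega^\phi_-$. Hence
\be
\begin{aligned}
\alpha_+&=\frac{\omega}{2\kappa_+}-\sqrt{\frac{1-\nu^2}{1-\mu^2}}\;\frac{m\sqrt{\mu\nu}\,(1+\mu^2)+n\mu(\mu+\nu)}{(1-\mu\nu)(\mu-\nu)},\\
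\alpha_-&=\frac{\omega}{2\kappa_-}-\sqrt{\frac{1-\mu^2}{1-\nu^2}}\;\frac{m\sqrt{\mu\nu}\,(1+\nu^2)+n\nu(\mu+\nu)}{(1-\mu\nu)(\mu-\nu)}.
\end{aligned}
\ee

\subsection{Conformal coordinates}

The conformal coordinates are \eqref{conf} with \eqref{z}. Because $\Omega_+^\psi=\Omega_-^\psi$, the sectors $n=m$ and $n=-m$ again share their temperatures:
\be
T_L=\frac{(\mu+\nu)(1-\mu\nu)}{4\pi\sqrt{\mu\nu(1-\mu^2)(1-\nu^2)}},\qquad
T_R=\frac{(\mu-\nu)(1+\mu\nu)}{4\pi\sqrt{\mu\nu(1-\mu^2)(1-\nu^2)}}.
\ee
Equation \eqref{cardy} gives
\be
c=\frac{48\pi\varkappa^3(\mu+\nu)}{G_5(1-\mu\nu)^2}\sqrt{\frac{\mu\nu(1+\mu)(1+\nu)}{(1-\mu)(1-\nu)}}=12J_\phi ,
\ee
as proposed in \cite{ChenZhang,CMRT}. The equality $\Omega_+^\psi=\Omega_-^\psi$ also explains why the truncated $n=0$ sector of \cite{CMRT} leads to the same central charge.

\subsection{Electrically charged rings}

Write a ring metric as $-N_0(dt+\varpi)^2+ds_4^2$. The standard electric charging transformations produce
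\be\label{charging}
ds^2=-D^{-2}N_0\,(dt+\varpi')^2+D\,ds_4^2
\ee
for some function $D(x,y)$ and one-form $\varpi'$ \cite{EEF,ST}. This leaves $\det g_{AB}$ unchanged. It multiplies $\Sigma$ by $D$ and divides the angular components of the inverse metric by $D$, so $W|_{\omega=0}$ is unchanged too. The seed may have Dirac-Misner strings, provided the charged solution does not.

Theorem \ref{main} therefore covers the three-charge rings of \cite{EEF}, whose seed is the dipole ring. It also covers the ring of Suzuki and Tomizawa \cite{ST}, which has independent mass, electric charge and two angular momenta. Its seed is treated in Appendix \ref{app}.

\section{Modes with $m^2\neq n^2$}\label{sec:Nogo}

One may hope that other coordinates would remove the remainder in the other sectors. A near-region approximation must become exact at $\omega=0$, so it is enough to study the stationary equation.

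\begin{theorem}\label{nogo}
Consider a balanced ring metric with $\Omega_+^\psi\ne0$. Let $\omega=0$, and let $m,n$ be integers with $m^2\neq n^2$. Then on no open subset of the exterior are there coordinates $(X,\vartheta)$ on the $(x,y)$ plane and nowhere vanishing functions $f_1,f_2$ such that
\be\label{equiv}
L_x-L_y-W=f_1\,(\mathcal H^2+\mathcal B)\,f_2 .
\ee
Here $\mathcal H^2$ is \eqref{Cas} with arbitrary constants in place of $\alpha_\pm^2$, and $\mathcal B$ is any real second-order differential operator in $\vartheta$ alone.
\end{theorem}

We will show that the ring coordinates are the only separable ones. The tool is the classical condition for a second separation of variables, which goes back to Darboux and Koenigs \cite{Darboux}.

\begin{proof}
\emph{Step 1: normal form.} Let $\xi(s)$ be the nonconstant solution of $\xi'^2=G(\xi)$ with $\xi(0)=-1$. It is an even elliptic function with period lattice $\mathbb L$. It takes the values $e_i$ at the four half-periods $s_i\in\frac12\mathbb L/\mathbb L$, with $s_1=0$. In the exterior $x=\xi(s)$ and $y=\xi(s')$, with $s$ real and $s'$ imaginary. Put $\zeta=s+s'$ and $\bar\zeta=s-s'$. Conjugation by $|G(x)G(y)|^{1/4}$ turns $L_x-L_y-W$ into
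\[
4\partial_\zeta\partial_{\bar\zeta}-V,\qquad V=V_1(s)-V_2(s'),\qquad V_1=\frac{Q(\xi;m,n)}{G}+\frac{G''}{12}-\frac{G'^2}{16G},
\]
where $V_2$ is $V_1$ with $m\leftrightarrow n$.

The expression for $V_1$ is finite at $\xi=\infty$. So $V_1$ and $V_2$ are even elliptic functions with poles only at half-periods. Use $\xi-e_i\simeq G'(e_i)(s-s_i)^2/4$ and \eqref{poles} with $\beta=1$. At both $s_1$ and $s_2$, the double pole of $V_1$ has coefficient $m^2-\frac14$ and that of $V_2$ has coefficient $n^2-\frac14$. Neither vanishes. At $s_3$ the coefficient for $V_2$ is $-4\alpha_+^2-\frac14$, with $\alpha_+$ given by \eqref{alpha}.

\emph{Step 2: $V$ vanishes identically on no complex line $\zeta=c$ or $\bar\zeta=c$.} Otherwise evenness gives $V_1(s)=V_2(s-c)$ for all $s$. Since $V_1$ has a pole at $0$, $c$ is a half-period. If $c\in\{s_1,s_2\}$, comparing poles at $s=0$ gives $m^2=n^2$. If $c\in\{s_3,s_4\}$, then $s_3+c\in\{s_1,s_2\}$, and comparing poles there gives $m^2=-4\alpha_+^2$. This forces $m=\alpha_+=0$, and then $n=0$ because $\Omega_+^\psi\ne0$. Both cases contradict $m^2\ne n^2$.

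\emph{Step 3: the separability condition.} Suppose \eqref{equiv} holds. Both sides are elliptic. By reparametrizing $X$ and $\vartheta$ separately and rescaling the field, we can bring $\mathcal H^2+\mathcal B$, up to sign, to the form
\[
\partial_{Z_1}^2+\partial_{Z_2}^2-\tilde V_1(Z_1)-\tilde V_2(Z_2).
\]
Compare the two normal forms. The second-order terms show that $Z=Z_1+iZ_2$ is holomorphic in $\zeta$, after reversing $Z_2$ if necessary. The first-order terms show that the remaining rescaling of the field is constant. Hence $V=|Z'|^2(\tilde V_1+\tilde V_2)$.

Let $E(\zeta)=Z'(\zeta)^{-2}$, with complex conjugate $\bar E(\bar\zeta)$. The identity $(\partial_Z^2-\partial_{\bar Z}^2)(\tilde V_1+\tilde V_2)=0$ becomes
\be\label{darboux}
VE''+3V_\zeta E'+2V_{\zeta\zeta}E=V\bar E''+3V_{\bar\zeta}\bar E'+2V_{\bar\zeta\bar\zeta}\bar E .
\ee
By analyticity this holds with $\zeta$ and $\bar\zeta$ varying independently in two small discs.

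\emph{Step 4: $E$ and $\bar E$ are entire.} Suppose the Taylor series of $E$ has a finite disc of convergence. Equation \eqref{darboux} persists for $\zeta$ in that disc. Let $\zeta_0$ be any boundary point. By Step 2 we can fix $\bar\zeta$ in its small disc so that $V$ is regular and nonzero at $(\zeta_0,\bar\zeta)$. Then \eqref{darboux} is an inhomogeneous linear differential equation for $E$ with an ordinary point at $\zeta_0$, so $E$ continues across $\zeta_0$. A circle of convergence must contain a singular point, so $E$ is entire. The same holds for $\bar E$, and \eqref{darboux} is valid on all of $\mathbb C^2$.

\emph{Step 5: conclusion.} For each $s_0\in\mathbb L$, $V$ has a double pole along $\zeta+\bar\zeta=2s_0$. The fourth-order poles of \eqref{darboux} there give $E(\zeta)=\bar E(2s_0-\zeta)$. Thus $\bar E$ is entire and doubly periodic, hence constant, and $E=\bar E$ is real. So $Z'$ is a real or imaginary constant, and $Z_1$ is an affine function of $s$ alone or of $s'$ alone.

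It follows that $\tilde V_1$ is an affine rescaling of $V_1$ or $V_2$, and has a two-dimensional lattice of poles. For the Casimir, however, $X=\frac12\cosh Z_1$ up to a complex affine change of $Z_1$, and $\tilde V_1$ is rational in $X$. Its poles lie on finitely many lines. This is a contradiction.
\end{proof}

The balanced dipole, doubly-spinning and Suzuki-Tomizawa rings all have $\Omega_+^\psi\neq0$. For them, the stationary KG operator is a Casimir plus an angular operator if and only if $m^2=n^2$.

\section{Greybody Factors}\label{sec:Grey}

We now take a balanced ring with real $\alpha_-$, and set $n=\pm m$ and $j=|m|$. The lowest $S^3$ harmonic at infinity in this sector is $(r_1r_2)^j/r^{2j}$, of degree $2j$. We compute its absorption probability to leading order in $\omega$, by the usual matching of a near and a far region.

\subsection{Near region}

We need the solution $\Phi_*=\Lambda^{-1}\chi_*$ of \eqref{CMSeq} that is ingoing at the horizon, regular on the axes and at the centre, and behaves as $(r_1r_2)^j$ at large $r$. In the space $(X,\vartheta,\varphi)$, $\chi_*$ is the field of a point multipole of order $j$ placed at \eqref{Xstar}. It is a derivative of the Green function, which exists because the Wronskian $2i\alpha_+K_\ell$ below never vanishes. Near the horizon,
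\[
\chi_*\simeq\big(X-\tfrac12\big)^{-i\alpha_+}\sum_{\ell\ge j}c_\ell\,\Theta_\ell(\vartheta).
\]
We find the $c_\ell$ by pairing $\Phi_*$ with the modes \eqref{modes}.

Abbreviate
\be
\delta=(1-\mu^2)(1-\nu^2),\qquad a^2=k\sqrt\delta,\qquad C_0=k\delta(\mu-\nu).
\ee
The length $a$ tends to the ring radius in the thin limit. Multiplying the four functions \eqref{u} gives
\be\label{rho}
\rho=C_0\,\Lambda^2\sqrt{X^2-\tfrac14}\,\sin\vartheta .
\ee
For two solutions, the integral $\int\rho\,(\Phi_1\partial_n\Phi_2-\Phi_2\partial_n\Phi_1)\,dl$ is the same on every curve in the $(x,y)$ plane that separates the horizon from infinity. It depends only on the conformal class of the two-dimensional metric, which by \eqref{identity} is that of $dX^2/(X^2-\frac14)+d\vartheta^2$. On a curve of constant $X<X_*$ it equals
\be\label{pairing}
C_0\big(X^2-\tfrac14\big)\int_0^\pi(\chi_1\partial_X\chi_2-\chi_2\partial_X\chi_1)\sin\vartheta\,d\vartheta .
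\ee

At large $r$, equations \eqref{asym}, \eqref{coords} and \eqref{rho} give
\[
\Lambda\simeq\frac{r^2}{k\delta},\qquad \vartheta\simeq\frac{2a^2r_1r_2}{r^4},\qquad \sqrt{X_*^2-\tfrac14}=\frac{\sqrt\delta}{2(\mu-\nu)} .
\]
The small-angle form of $\Theta_\ell$ then yields
\[
\Phi_\ell\simeq d_\ell\,\frac{(r_1r_2)^j}{r^{4j+2}},\qquad
d_\ell=\frac{k\delta\,a^{2j}}{j!}\sqrt{\frac{N_\ell}{2}}\;R_\ell(X_*),\qquad N_\ell=(2\ell+1)\frac{(\ell+j)!}{(\ell-j)!}.
\]
With $I_j=\int_0^{\pi/2}(\sin\theta\cos\theta)^{2j+1}d\theta=j!^2/[2(2j+1)!]$, the pairing of $\Phi_\ell$ with $\Phi_*$ at infinity is
\[
(4j+2)I_j\,d_\ell=\frac{j!^2}{(2j)!}\,d_\ell .
\]

At the horizon, \eqref{R} gives
\[
R_\ell\simeq K_\ell\big(X-\tfrac12\big)^{i\alpha_+}+\text{c.c.},\qquad
K_\ell=\frac{\Gamma(2h)\,\Gamma(-2i\alpha_+)}{\Gamma(h-i\omega_L)\Gamma(h-i\omega_R)} ,
\]
so \eqref{pairing} equals $-2i\alpha_+C_0K_\ell c_\ell$. Equating the two values determines $c_\ell$. Moreover $\alpha_+/|2\alpha_+K_\ell|^2=\mathcal S_h/2\pi$, where
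\be\label{spectral}
\mathcal S_h=\frac{\sinh\pi(\omega_L+\omega_R)}{\Gamma(2h)^2}\,\big|\Gamma(h+i\omega_L)\big|^2\,\big|\Gamma(h+i\omega_R)\big|^2 .
\ee
The flux $-\mathrm{Im}\int\rho\,\bar\Phi_*\partial_n\Phi_*\,dl$ into the horizon is therefore
\be\label{fabs}
\mathcal F_{\rm abs}=C_0\alpha_+\sum_\ell|c_\ell|^2=\frac{j!^2\,a^{4j+2}}{2\pi\,(2j)!^2}\sqrt{X_*^2-\tfrac14}\;\sum_{\ell\ge j}N_\ell\,R_\ell(X_*)^2\,\mathcal S_{\ell+1}.
\ee
At $\omega=0$ no approximation has been made.

\subsection{Matching}

In the far region the metric is flat to leading order. The wave that tends to $(r_1r_2)^j$ for $\omega r\ll1$ is
\[
\Phi=(2j+1)!\Big(\frac2\omega\Big)^{2j+1}\frac{J_{2j+1}(\omega r)}{r}\,\frac{(r_1r_2)^j}{r^{2j}} .
\]
The sector contains no lower harmonic, and mixing into higher ones costs further powers of $\omega$. The incoming part of this wave carries the flux
\[
\mathcal F_{\rm in}=\frac{I_j}{2\pi}\,(2j+1)!^2\Big(\frac2\omega\Big)^{4j+2}.
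\]
Dividing \eqref{fabs} by it, we obtain the leading-order absorption probability
\be\label{grey}
\mathcal P_{j}=\frac{2\sqrt{X_*^2-\frac14}}{(2j)!^2\,(2j+1)!}\Big(\frac{\omega a}{2}\Big)^{4j+2}\sum_{\ell=j}^\infty(2\ell+1)\frac{(\ell+j)!}{(\ell-j)!}\;R_\ell(X_*)^2\;\mathcal S_{\ell+1}.
\ee
Up to normalization, $\mathcal S_h$ is the absorptive part of the thermal two-point function of a CFT operator of weights $(h,h)$, at frequencies $2\pi T_L\omega_L$ and $2\pi T_R\omega_R$ \cite{MS,CMS}. A wave incident on a ring thus couples to a whole tower of operators. Each coupling is the normalizable mode $R_\ell$, evaluated at the image of spatial infinity. For a thin ring $X_*$ is large and $\ell=j$ dominates.

The s-wave provides a check of the entire sum. For $j=0$ and $\omega\to0$ we have $R_\ell=2\Gamma(2h)\Gamma(h)^{-2}\,\mathsf Q_\ell(2X)$, where $\mathsf Q_\ell$ is the Legendre function of the second kind. Parseval's identity for Heine's expansion of $1/(v-\cos\vartheta)$ gives $\sum_\ell(2\ell+1)\mathsf Q_\ell(v)^2=1/(v^2-1)$. The sum in \eqref{grey} is then $2\pi\alpha_+/(X_*^2-\frac14)$. Using \eqref{area},
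\be
\sigma_{\rm abs}=\frac{4\pi}{\omega^3}\,\mathcal P_0=\frac{4\pi^2k(\mu-\nu)}{\kappa_+}=A_+ .
\ee
This is the universal low-frequency cross section \cite{DGM,Higuchi}, reproduced for every ring thickness.

For $j\ge1$ the sign of \eqref{grey} is that of $\omega-m\Omega_+$, so it gives the superradiant amplification of co-rotating modes. This includes the Emparan-Reall ring, for which superradiance is absent in the black string approximation \cite{CDY,NM}.

\section{Discussion}\label{sec:Discussion}

Balanced black rings of any radius have a near-region wave equation of the same form as that of Kerr, in the two sectors $n=\pm m$. The temperatures and the central charges $c=6q^3$ and $c=12J_\phi$ of \cite{ChenZhang,CMRT} follow from it without fixing an angle. The equation also determines the weights and the absorption. Unlike in Kerr, $\omega_L$ and $\omega_R$ are both generically nonzero at $\omega=0$, so both chiral factors in \eqref{spectral} appear with finite arguments at leading order.

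Our results refine the conjecture of \cite{CMRT} that two horizons guarantee hidden conformal symmetry. For rings the two horizons do fix the poles of the Casimir in every sector. A symmetry that becomes exact at low frequency needs more: here it comes from the exchange property \eqref{exchange}, and by Theorem \ref{nogo} it fails when $m^2\ne n^2$. In agreement with \cite{CMRT}, separability at nonzero frequency is not needed.

Some limitations remain. The remainder \eqref{remainder} starts at order $\omega m$, whereas for Kerr it starts at order $\omega^2$. Equation \eqref{grey} is a leading-order matching result, and we have not bounded its corrections. As for Kerr, the generators are only locally defined, and the central charges are inferred from the Cardy formula. The existence of the dual CFT itself remains a conjecture.

\appendix

\section{Black Ring Metrics and Identities}\label{app}

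The metrics of \cite{PS,CHT} and the vacuum seed of \cite{ST} have the form
\begin{multline}\label{PSform}
ds^2=-\frac{H(y,x)}{H(x,y)}(dt+\varpi)^2+\frac{F(y,x)\,d\phi^2-2J(x,y)\,d\phi\,d\psi-F(x,y)\,d\psi^2}{H(y,x)}\\
+\frac{c_0H(x,y)}{(x-y)^2}\left(\frac{dx^2}{G(x)}-\frac{dy^2}{G(y)}\right),
\end{multline}
with $c_0$ constant. They are constructed in Weyl coordinates, where $\det g_{AB}=-\rho^2$, and $(x,y)$ are introduced so that $\rho$ is given by \eqref{metric}; see equation (2.14) of \cite{CHT}. This means
\[
\frac{F(x,y)F(y,x)+J^2}{H(x,y)H(y,x)}=\frac{k^2G(x)G(y)}{(x-y)^4}.
\]
Inverting the angular block of \eqref{PSform} then gives
\be
W\big|_{\omega=0}=\frac{c_0\,(x-y)^2}{k^2\,G(x)G(y)}\Big[m^2F(x,y)-2mn\,J(x,y)-n^2F(y,x)\Big].
\ee
Suppose there are polynomials $F_1,F_2,F_3$ of degree at most four such that
\be\label{criterion}
\begin{aligned}
(x-y)^2F(x,y)&=G(y)F_1(x)+G(x)F_2(y),\\
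(x-y)^2J(x,y)&=G(y)F_3(x)-G(x)F_3(y).
\end{aligned}
\ee
Then \eqref{exchange} holds with
\be
Q(\xi;m,n)=\frac{c_0}{k^2}\big[m^2F_1(\xi)-2mnF_3(\xi)-n^2F_2(\xi)\big].
\ee
For the balanced vacuum ring this decomposition underlies the geodesic analysis of \cite{Durkee}. The second line of \eqref{criterion} holds whenever $(x-y)^2J/[G(x)G(y)]$ is a linear combination of the functions
\be\label{blocks}
\frac{x-y}{(1+cx)(1+cy)}=\frac{x}{1+cx}-\frac{y}{1+cy},\qquad c\in\{1,-1,\mu,\nu\}.
\ee

\subsection{Doubly-spinning Black Ring}

Equation (3.3d) of \cite{CHT} presents $F$ directly in the form \eqref{criterion}, with $F_1$ quartic and $F_2$ cubic. By equation (3.3c) of that paper, $J$ is a constant times $(1-x^2)(1-y^2)\,B(x,y)/(x-y)$. In terms of $p=1-\lambda\mu$ and $d=\nu(\lambda-\mu)$,
\[
B=(p-d)(\mu p+\lambda d)-\nu(\mu^2p^2-d^2)\,xy+(\mu+\nu)\,dp\,\big(1+\lambda x+\lambda y+\lambda\mu xy\big).
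\]
This polynomial is symmetric and of degree one in each variable. At $(x,y)=(-1/\mu,-1/\nu)$,
\[
\mu B=\mu(p-d)(\mu p+\lambda d)-(\mu^2p^2-d^2)-dp\,\big[\mu(\lambda-\mu)+d\big]=0 .
\]
Symmetric polynomials of this type that vanish at this point are spanned by $(1+\mu x)(1+\mu y)$ and $(1+\nu x)(1+\nu y)$. So $(x-y)^2J/[G(x)G(y)]$ is a combination of \eqref{blocks} with $c=\mu$ and $c=\nu$. This proves \eqref{exchange} for every $\lambda$, including the balanced value $\lambda=2\mu/(1+\mu^2)$.

\subsection{Suzuki-Tomizawa Black Ring}

The seed is equation (12) of \cite{ST}. It has the form \eqref{PSform} with $F(x,y)=-\bar F(y,x)$ and $J=\bar J$ in their notation. Their $\nu$ is our $\mu$, and our $\nu$ is zero. The dependence of their functions on the coordinates is
\begin{align*}
(x-y)^2\bar F&=G(x)\,q_1(y)+G(y)\,q_2(x)+G(x)G(y)\,(k_1x+k_2y+k_3),\\
\frac{(x-y)\,\bar J}{(1+x)(1+y)}&=k_4(1+\mu x)(1+\mu y)+(1-x)(1-y)\big[k_5(1+\mu x)(1+\mu y)+k_6\big],
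\end{align*}
where $q_1,q_2$ are quadratics and the $k_i$ are constants whose values we do not need. Since $G$ is cubic, the first line has the form required by \eqref{criterion}. The second line makes $(x-y)^2J/[G(x)G(y)]$ a combination of \eqref{blocks} with $c=-1$, $0$ and $\mu$. The charged ring, equation (37) of \cite{ST}, is obtained from this seed as in \eqref{charging} and has regular axes. It is therefore a balanced ring metric.

\end{document}
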